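\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\LARGE When does a false vacuum bubble remove the singularity inside a black hole?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the regular black hole model of Brahma and Yeom, in which a thin shell joins a de Sitter core of Hubble radius $\ell$ to a Vaidya exterior that evaporates as $dm/dV=-\alpha/m^2$. For a dust shell, they argued from numerical solutions that a black hole of mass $M$ is singular unless $\alpha\gtrsim M^2$. We continue the shell through the de Sitter horizon, where their coordinates end, and analyze the model for a general equation of state $p=\gamma\sigma$. For dust and $M\gg\ell$, we prove that the threshold is much higher, namely $\alpha=(1+O(\ell/M))\,M^4/[4\ell^2\ln(16/7)]$, and we find the exact set of states that no subsequent evaporation can save. Slow evaporation leads to a singularity for every $\gamma>-3/4$. This bound on $\gamma$ is sharp. For $-1<\gamma<-3/4$, an explicit open set of initial data stays regular for every mass function, and there are regular black holes that form by collapse and evaporate at an arbitrarily slow Hawking rate.
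\end{abstract}

\section{Introduction}

The singularity theorems imply that a black hole without a singularity must give up an energy condition or a causality condition. A popular way to build such a \textit{regular} black hole is to replace the central region by de Sitter (dS) space. Frolov, Markov and Mukhanov \cite{FMM} attached a dS universe along a space-like layer placed where the curvature reaches a limiting value, and Balbinot and Poisson \cite{BP} studied the stability of that layer. Hayward \cite{Hayward} proposed a smooth metric in which a trapped region forms, evaporates and closes.

Much is now known about what such a history requires. Minguzzi \cite{Minguzzi} weakened the causality assumption of Penrose's theorem so that it allows for evaporation. Engelhardt and Nagar \cite{EN} combined this with the generalized second law in place of the null energy condition. Borissova, Liberati and Visser \cite{BLV} located the violations of the null convergence condition that accompany a transient trapped region. On the constructive side, there are radially stable stationary shells around charged dS cores \cite{SSV}, and evaporating shells that bounce because the field equations are modified \cite{BF}. These results do not decide whether a dS core survives evaporation when its boundary moves according to Einstein's equations with a fixed equation of state.

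Brahma and Yeom \cite{BY} posed this question for a dust shell between dS space and an ingoing Vaidya metric with $dm/dV=-\alpha/m^2$. In their numerical solutions with slow evaporation, the shell reaches the dS horizon and the coordinates break down. They inferred a singularity by pasting causal diagrams. By comparing time scales, they estimated that avoiding it requires $\alpha\sim M^2$, where $M$ is the mass at the start of evaporation. They left shells with tangential stress as an open problem.

Here we treat the model analytically, with surface pressure $p=\gamma\sigma$, and obtain three results for a core of Hubble radius $\ell\ll M$.
\begin{itemize}
\item[--] For $\gamma>-1/2$, the critical value of $\alpha$ is asymptotic to $M^4/(4I_\gamma\ell^2)$, with $I_0=\ln(16/7)$ for dust. This exceeds the estimate of \cite{BY} by a factor of order $M^2/\ell^2$. Their numerical examples have $M=\ell$, where the two scalings cannot be told apart.
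\item[--] For every $\gamma>-3/4$, a shell well inside a slowly evaporating black hole ends in a singularity.
\item[--] For $-1<\gamma<-3/4$, the bubble can remove the singularity however slow the evaporation is.
\end{itemize}
We use the junction method of Chen, Unruh, Wu and Yeom \cite{CUWY}. As in \cite{BY}, the shell is allowed to become space-like.

Sec.~\ref{sec:mod} sets up equations that are regular at the dS horizon. Sec.~\ref{sec:dyn} proves the first two results and Sec.~\ref{sec:ten} proves the third. Sec.~\ref{sec:con} discusses their scope.

\section{\label{sec:mod}The model}

We use geometric units and set $\ell=1$, restoring $\ell$ in the theorems. The symbols $c$ and $C$ denote positive constants that may change from line to line. Unless we say otherwise, they depend only on $\gamma$.

\subsection{Metric ansatz}

The exterior and interior metrics are
\begin{align}
ds_+^2&=-\Big(1-\frac{2m(V)}{r}\Big)dV^2+2\,dV dr+r^2d\Omega^2,\\
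ds_-^2&=-(1-r^2)\,dv^2+2\,dv\,dr+r^2d\Omega^2 .
\end{align}
We describe the shell by $r=R(V)$ and write a dot for $d/dV$. Along the shell, define
\begin{equation}
w=\frac{dV}{dv},\qquad q=\frac{R^2-1}{w},\qquad A=\frac{2m}{R}-1 .
\end{equation}
The variable $w$ is called $V'$ in \cite{BY}. It will also be convenient to write $x=-w$.

Put $r=R+\zeta$ outside the shell and $r=R+w\zeta$ inside. Both metrics then take the form
\begin{equation}\label{eq:metric}
ds^2=-\Phi\,dV^2+2\,dVd\zeta+r^2d\Omega^2,\qquad
\Phi=\begin{cases}1-2m/r-2\dot R,&\zeta>0,\\ F-2\kappa\zeta-\zeta^2,&\zeta<0,\end{cases}
\end{equation}
where $F=-(q+2\dot R)/w$ and $\kappa=(R+\dot w)/w$. Continuity at $\zeta=0$ gives
\begin{equation}\label{eq:R}
\dot R=\frac{Aw-q}{2(1-w)},\qquad F=\frac{q-A}{1-w}.
\end{equation}
The shell is time-like for $F>0$ and space-like for $F<0$.

\subsection{Field equations}

Across the shell, $\partial_\zeta r$ jumps by $1-w$ and $\partial_\zeta\Phi$ jumps by $2(m/R^2+\kappa)$. The coefficients of $\delta(\zeta)$ in the Einstein tensor are therefore
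\begin{equation}
G^V{}_V=\frac{2F(1-w)}{R},\qquad G^\theta{}_\theta=\frac{F(1-w)}{R}+\frac{m}{R^2}+\kappa .
\end{equation}
A time-like shell has surface density $\sigma=-(1-w)\sqrt F/(4\pi R)$, and $p=\gamma\sigma$ means $G^\theta{}_\theta=-\gamma\, G^V{}_V$. We impose this relation for either sign of $F$, which is the generalization suggested in \cite{BY}. With
\begin{equation}
n=1+4\gamma,\qquad k=1+2\gamma=\frac{n+1}{2},
\end{equation}
it reads $\kappa=-m/R^2-k(q-A)/R$. Combining it with Eq.~\eqref{eq:R} and $R^2=1+qw$, we obtain
\begin{align}
R\dot w&=\frac{nmw}{R}+k(1-w)-(k+1)R^2,\label{eq:w}\\
R\dot q&=\frac{m}{R}\Big(\frac{2R^2}{1-w}-nq\Big)-\frac{(1+q)^2}{1-w}+(k+1)\,q(1+q).\label{eq:q}
\end{align}
For dust, $n=k=1$, and Eqs.~\eqref{eq:R} and \eqref{eq:w} are the equations of \cite{BY}.

The system \eqref{eq:w}--\eqref{eq:q} is smooth on $\{w<1,\ 1+qw>0\}$, and so are $F$ and $\kappa$. In particular, the shell and the metric \eqref{eq:metric} continue through $w=0$, which is the dS horizon $v=\infty$. The interior remains dS space. At $w=0$ we have $R=1$ and $\dot w=-1$, so $w$ changes sign at most once. After the crossing, the shell borders the expanding dS region if $R>1$ and the opposite static patch if $R<1$.

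Write the system as a vector field $X_0+mX_1$, with $X_0$ and $X_1$ independent of $m$. Then
\begin{equation}\label{eq:X}
X_0R=-\frac{w+q}{2(1-w)},\qquad X_1R=\frac{w}{R(1-w)},\qquad X_1q=\frac{2}{1-w}-\frac{nq}{R^2}.
\end{equation}
Our analysis rests on the functions
\begin{equation}
Z=R^n(1-w),\qquad U=R^{n+1}(1-w)(1+q),\qquad G=3R^2-(1-w)(1+nq).
\end{equation}
Direct differentiation gives
\begin{equation}\label{eq:ZU}
\dot Z=\tfrac12R^{n-1}G,\qquad \dot U=mR^{n-1}G .
\end{equation}
Thus $X_1$ conserves $Z$, while $X_0$ conserves $U$. It follows that
\begin{equation}\label{eq:Q}
Q\equiv U-2mZ=R^{n+1}(1-w)(q-A)\qquad\text{obeys}\qquad dQ=-2Z\,dm .
\end{equation}
Here $Q=16\pi^2R^{n+3}\sigma^2$, where $\sigma^2$ is understood to be negative on a space-like shell. For dust between flat space and an outgoing Vaidya metric, the analogues of Eq.~\eqref{eq:Q} and of the equation for $Z$ appear in \cite{CUWY}.

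We will use the following standard \textit{barrier principle}. Suppose that a smooth function $\phi$ has $d\phi\ne0$, $X_0\phi\ge0$ and $X_1\phi\ge0$ on $\{\phi=0\}$. Then $\phi>0$ is preserved for every continuous $m\ge0$. Indeed, near any point of the barrier $\dot\phi/\phi$ is bounded below on the side $\phi>0$.

\subsection{Mass function and initial conditions}

We call $m(V)$ \textit{admissible} if it is continuous, non-negative and of bounded variation, and vanishes at $V=0$ and for all large $V$. A \textit{Hawking history} is an admissible $m$ that grows monotonically to $M$ on $[0,V_0]$ and then obeys $\dot m=-\alpha/m^2$ until it vanishes. Its evaporation time $T$ satisfies
\begin{equation}\label{eq:T}
T=\frac{M^3}{3\alpha},\qquad \int_{V_0}^{V_0+T}m\,dV=\frac34MT=\frac{M^4}{4\alpha},
\end{equation}
and $m\ge M/2$ on $[V_0,V_0+7T/8]$. In \cite{BY} the collapse ends at finite $v$, which means $w(V_0)>0$.

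As in the examples of \cite{BY}, the shell is initially time-like, with $0<R\le1$ and $w>0$. Since $F=(1+q)/(1-w)$ at $m=0$, these conditions amount to
\begin{equation}\label{eq:data}
0<R(0)\le1,\qquad 1-R(0)^2<w(0)<1 .
\end{equation}
Such a shell has negative surface energy, which cancels the positive mass of the core. This is why accretion drives it toward space-like motion: for $w<1$, Eq.~\eqref{eq:Q} shows that $Q$ decreases as $m$ grows.

We call a solution \textit{singular} if it ends at finite $V$, and \textit{regular} otherwise. The next lemma justifies the first name.

\begin{lemma}\label{lem:cont}
Let $\gamma>-3/4$ and let $m$ be admissible. A solution with data \eqref{eq:data} stays in
\[
\mathcal P=\{w<1,\ q>-1,\ 1+qw>0\}.
\]
If it ends at finite $V$, then $w<0$ near the end and $\liminf R=0$. Moreover, $\sigma^2$ or the exterior Kretschmann scalar $48m^2/R^6$ is unbounded.
\end{lemma}

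\begin{proof}
Here $n>-2$. On $q=-1$ we have $R^2=1-w$ and $\dot q=(n+2)m/R^2\ge0$, so $q>-1$ is preserved. By Eq.~\eqref{eq:R}, $\dot R\le1/2$ for $w\le0$, and $\dot R<0$ for $w>0$ and $R>\max(1,2m)$. Hence $R$ is bounded above on finite intervals.

For $w\ge0$ we have $1-w\le R^2$, so $Z\le R^{n+2}$. There is also a $w_1<1$ such that
\begin{equation}\label{eq:Gpos}
0<G\le CR^2\qquad\text{for } w_1\le w<1,\ q\ge-1 .
\end{equation}
For $q\le0$ this follows from $1+nq<3$ and $1-w\le R^2$. For $q>0$ it follows from $q\le R^2/w$.

Fix a finite interval. For $0\le w\le w_1$, the radius lies in a compact subset of $(0,\infty)$, so $Z$ is bounded away from zero. For $w\ge w_1$, $Z$ increases. Hence $Z$, and with it $R$ and $1-w$, stays away from zero as long as $w\ge0$.

Suppose that $R$ stays away from zero on the whole interval. Then Eq.~\eqref{eq:w}, which is linear in $w$, bounds $w$ and hence $Z$. Eq.~\eqref{eq:Q} bounds $Q$, hence $U$ and $q$. The solution stays in a compact set and can be continued.

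Thus the solution can end only with $w<0$ and $\liminf R=0$. When $w<0$ and $R<1$, we have $q>0$. If $m\ge R/4$, then $48m^2/R^6\ge3/R^4$. If $m<R/4$, then $16\pi^2\sigma^2=(1-w)(q-A)/R^2\ge1/(2R^2)$.
\end{proof}

\section{\label{sec:dyn}Dynamics of the core for $\gamma>-3/4$}

\begin{theorem}\label{thm:sing}
Let $\gamma>-3/4$. There are constants $c,C>0$ such that the following holds for Hawking histories with $M\ge C\ell$ and initial data \eqref{eq:data}.
\begin{enumerate}
\item[(a)] If $R(V_0)\le cM$ and $\alpha\le cM^2$, the solution is singular.
\item[(b)] If $w(V_0)>0$ and $\alpha\le cM^{10/3}\ell^{-4/3}$, the solution is singular.
\item[(c)] Let $\gamma>-1/2$ and set
\[
\alpha_*=\frac{M^4}{4I_\gamma\ell^2},
\]
where $I_\gamma\in(0,\infty)$ is defined in Eq.~\eqref{eq:I} below. If $w(V_0)>0$ and $\alpha\le(1-C\ell/M)\alpha_*$, the solution is singular. If $\alpha\ge(1+C\ell/M)\alpha_*$, there are a collapse law and an open set of initial data for which $w(V_0)>0$ and the solution is regular.
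\item[(d)] For dust, $I_0=\ln(16/7)$.
\end{enumerate}
\end{theorem}

We first follow the shell beyond the dS horizon. We then identify the states that cannot be saved, and finally determine how soon the shell reaches them.

\subsection{Analysis: beyond the de Sitter horizon}

\begin{lemma}\label{lem:crush}
Let $\gamma>-3/4$. There is a constant $C$ with the following property. Suppose that $w(V_1)\le0$, and put $R_1=\max(R(V_1),1)$. If $m\ge\mu\ge CR_1$ during the following interval of length $C(R_1^2/\mu+\mu^{-1/2})$, then $R\to0$ within that interval and the Kretschmann scalar diverges.
\end{lemma}

\begin{proof}
First suppose that $-1<q\le0$, and put $\beta=2/\min(2,n+2)$. Since $x\ge0$,
\[
W\equiv\frac{2R^2}{1-w}-nq=\frac{2(1+q)}{1+x}+(n+2)|q|\ \ge\ \frac{2}{\beta(1+x)} .
\]
The last two terms of Eq.~\eqref{eq:q} have a sum of at least $-CW$. So, as long as $R\le cm$,
\[
\dot q\ge\frac{mW}{2R^2}\ge\frac{m}{\beta R^2(1+x)},\qquad
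\frac{\dot R}{R}\le\frac{m}{R^2}\Big(\frac12-\frac{x}{1+x}\Big).
\]
The function $S=Re^{-\beta q}\ge R$ then obeys $\dot S/S\le-m/(2R^2)$, and hence $d(S^2)/dV\le-m$. In particular $R\le e^\beta R_1$, so the condition $R\le cm$ persists. Therefore $q$ becomes positive within a time $e^{2\beta}R_1^2/\mu$.

Once $q>0$ and $x>0$, we have $R<1$, $xq=1-R^2$ and $A\ge\mu\geq1$. Treating $x\ge1$ and $x\le1$ separately gives
\[
\dot R=-\frac{Ax+q}{2(1+x)}\le-\frac14\sqrt{\mu(1-R^2)} .
\]
By Lemma~\ref{lem:cont}, $R$ decreases to zero within a further time $2\pi\mu^{-1/2}$.
\end{proof}

For large masses, this establishes the singularity that \cite{BY} inferred for their Type 2 solutions.

\begin{proof}[Proof of Theorem~\ref{thm:sing}(a) and (b), assuming (c)]
For $\gamma>-1/2$, part (b) follows from (c). For $-3/4<\gamma\le-1/2$ we have $n\le-1$ and $-1/2<k\le0$. While $w>0$, Eq.~\eqref{eq:w} and the inequality of arithmetic and geometric means give
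\[
\dot w\le-\frac{mw}{R^2}-\frac R2\le-3\Big(\frac{mw}{16}\Big)^{1/3}.
\]
If $m\ge M/2$, then $w$ reaches zero within a time $(4/M)^{1/3}$. Lemma~\ref{lem:crush}, with $R_1=1$ and $\mu=M/2$, now gives a singularity whenever $T\ge CM^{-1/3}$. This is (b).

Part (a) follows from (b) if $w(V_0)>0$. Otherwise it follows from Lemma~\ref{lem:crush} with $V_1=V_0$ and $\mu=M/2$, since $T\ge M/(3c)$.
\end{proof}

\subsection{Analysis: the point of no return}

For the rest of this section let $\gamma>-1/2$, so that $k>0$. In terms of $x$ and $q$,
\[
R^2=1-xq,\qquad U=R^{2k}Y,\qquad Y\equiv(1+x)(1+q).
\]
The only critical point of $U$ in $\mathcal P$ is $x=q=s\equiv1/(k+1)$. At this point $R$ and $U$ take the values
\begin{equation}
R_s=\sqrt{1-s^2},\qquad U_*=(1-s^2)^k(1+s)^2>1 .
\end{equation}
It is the strict global maximum of $U$ along the diagonal $x=q$, and the strict global minimum of $U$ along the arc $\{x>0,\ R=R_s\}$. Both extrema are non-degenerate, so it is a saddle. Let $\mathcal N=\{x>0,\ R<R_s\}$ and define the open subset
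\begin{equation}
\mathcal D=\{U>U_*,\ x<q\}\ \cup\ \big(\mathcal N\cap\{U<U_*\ \text{or}\ x<q\}\big)
\end{equation}
of $\mathcal P$. If $x\le0$ and $q\le0$, then $U\le1$. So for $w\ge0$, the set $\mathcal D$ is simply $\{U>U_*\}$. For dust with $w>0$ this condition is
\[
\frac{R^2(1-w)(R^2+w-1)}{w}>\frac{27}{16}.
\]

\begin{proposition}\label{prop:D}
A solution that enters $\mathcal D$ is singular for every admissible $m$. A state outside $\mathcal D$ evolves regularly if $m=0$ from then on.
\end{proposition}

\begin{proof}
\textit{The boundary.} By the two extremal properties, the boundary $\Gamma$ of $\mathcal D$ in $\mathcal P$ consists of the saddle and two branches of $\{U=U_*\}$. On one branch, $R>R_s$ and $x<q$, and $\mathcal D$ lies on the side $U>U_*$. On the other, $R<R_s$ and $x>q$, and $\mathcal D$ lies on the side $U<U_*$. These are opposite branches at the saddle, so $\Gamma$ is a smooth curve. The field $X_0$ is tangent to it.

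\textit{Invariance.} We claim that on $\Gamma$ the function $G$ has the sign of $R-R_s$. We use the identities
\[
G=G_0+(k-1)(x-q),\quad G_0\equiv(k+2)R^2-kY,\quad (x-q)^2=(Y+R^2)^2-4Y .
\]
On $\Gamma$ we have $Y=U_*R^{-2k}$, so $G_0$ increases with $R$ and vanishes at $R_s$. If $k\le1$, the term $(k-1)(x-q)$ is zero or has the same sign as $G_0$, and the claim follows. If $k>1$, we use
\[
G_0^2-k^2(x-q)^2=4R^2Y\Big[\frac{(k+1)R^{2k+2}}{U_*}+\frac{k^2}{R^2}-k(k+1)\Big].
\]
The bracket is convex in $R^2$, and it vanishes together with its derivative at $R_s^2=k(k+2)/(k+1)^2$. Hence $|G_0|\ge k|x-q|$, and the claim follows again.

Since $X_1U=R^{n-1}G$, the field $X_1$ points into $\mathcal D$ along both branches. By continuity it does not point outward at the saddle. The barrier principle shows that no solution leaves $\mathcal D$.

\textit{Motion at $m=0$.} If a solution in $\mathcal D$ survives until $m$ vanishes for good, it then moves on a level set of $U$ with $\dot R=(x-q)/[2(1+x)]$. On such a level set, $x+q=Y+R^2-2$ and $(x-q)^2$ are functions of $R$, so the motion is one-dimensional. The only turning points in $\mathcal D$ have $x=q>s$, and there
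\[
R\,X_0(q-x)=2(1+x)\big[(k+1)x-1\big]>0 .
\]
They are therefore simple maxima of $R$.

An expanding shell in $\mathcal D$ lies in $\mathcal N$ and has $U<U_*$. It cannot reach $R_s$, so it turns around in finite time. A contracting shell in $\mathcal D$ never turns around. Nor can it approach the saddle, because it has $U>U_*$ or $R<R_s$. As $R\to0$ it has $Y\to\infty$, $q\to\infty$ and $x\to0$, so $\dot R\to-\infty$. Hence it reaches $R=0$ in finite time.

Finally, the flow of $X_0$ also preserves the complement of $\mathcal D$. Points of $\mathcal N\setminus\mathcal D$ have $x>q$, so $\dot R>0$ there. The ending described in Lemma~\ref{lem:cont} is then impossible.
\end{proof}

\subsection{Analysis: the critical evaporation rate}

When $m$ is large, $X_1$ dominates the motion and $\int m\,dV$ plays the role of time. We therefore ask how long an orbit of $X_1$ can stay in
\[
\mathcal K=\{0\le w<1,\ q\ge-1,\ U\le U_*\}.
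\]
We showed above that $X_1U>0$ wherever $w\ge0$ and $U=U_*$. An orbit that leaves $\mathcal K$ thus never returns. At $w=0$, the same inequality says that
\begin{equation}\label{eq:Ustar}
2-n(U_*-1)>0 .
\end{equation}

Every point of $\mathcal K$ lies on an orbit of $X_1$ that starts on the line $q=-1$. For $w=0$, this holds because $X_1q=2-nq>0$ on $-1\le q\le U_*-1$.

For $w>0$, we first check that $Z<1$ in $\mathcal K$. If $n\le0$, this is clear for $R\ge1$, and follows from $Z\le R^{n+2}$ for $R<1$. If $n>0$, then $Z\ge1$ would give $R^2\ge1+2w/n$. This implies $q\ge2/n$ and $U\ge1+2/n$, contrary to Eq.~\eqref{eq:Ustar}. Now put
\[
a=Z^{2/(n+2)}\in(0,1),\qquad \lambda=R/\sqrt a\ge1,\qquad\text{so that}\qquad 1-w=a\lambda^{-n}.
\]
Along an orbit of $X_1$, $a$ is constant and $\lambda$ increases, and $\lambda=1$ is the line $q=-1$.

Let $L$ be the time elapsed along the orbit since $q=-1$. As $X_1$ is transverse to that line, $L$ is smooth on a neighborhood of $\mathcal K$, with $X_1L=1$. For $w>0$, Eq.~\eqref{eq:X} gives
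\begin{equation}\label{eq:L}
L=a^2\int_1^\lambda\frac{t\,dt}{t^n-a},\qquad
U=a^{(n+5)/2}\,\frac{\lambda(\lambda^{n+2}-1)}{\lambda^n-a}.
\end{equation}
If $\lambda(a)$ denotes the first root of $U=U_*$, the constant in Theorem~\ref{thm:sing} is
\begin{equation}\label{eq:I}
I_\gamma\equiv\sup_{\mathcal K}L=\sup_{0<a<1}\ a^2\int_1^{\lambda(a)}\frac{t\,dt}{t^n-a}.
\end{equation}

\begin{lemma}\label{lem:L}
The function $L$ attains its supremum on $\mathcal K$, and $X_0L\ge-C$ on $\mathcal K$.
\end{lemma}

\begin{proof}
The set $\mathcal K\cap\{w\le w_2\}$ is compact for each $w_2<1$, so we need only consider $w\to1$. In this limit $Z\to0$. For bounded $R$ this follows from $1-w\le R^2$, and for large $R$ it follows from $Z\le U_*/R$. Hence $a\to0$.

For $1\le t\le\lambda$, the quantity $1-at^{-n}$ lies between $1-a$ and $w$, so it tends to one. The bound $U\le U_*$ gives $\lambda=O(a^{-(n+5)/6})$. Therefore $L=O(a^{(n+1)(n+2)/6})$ if $n<2$, and $L=O(a^2|\ln a|)$ if $n\ge2$. Since $n>-1$, we find $L\to0$, and the supremum is attained.

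Now regard $L$ as a function of $R$ and $Z$. Then $\partial_RL=R(1-w)/w$. Since $(n+2)Z\partial_Z=2a\partial_a-\lambda\partial_\lambda$, Eq.~\eqref{eq:L} gives
\[
(n+2)Z\partial_ZL\ge4L-\frac{R^2(1-w)}{w}\ge R^2(1-w)\Big(4J-\frac1w\Big),\qquad J\equiv\int_{1/\lambda}^1t^{1-n}dt .
\]
For $w\ge w_1$ we have $X_0Z/Z=G/[2R(1-w)]>0$, and so
\[
2X_0L\ge-\frac{R(w+q)}{w}+\frac{RG}{n+2}\Big(4J-\frac1w\Big).
\]
By Eq.~\eqref{eq:Gpos}, the right side is bounded below when $R$ is bounded. As $R\to\infty$ in $\mathcal K$, we have $w\to1$, $q/R^2\to1$, $G/R^2\to3$ and $\lambda\to\infty$. The right side divided by $R^3$ then tends to $(n+1)/(2-n)>0$ if $n<2$, and to $+\infty$ if $n\ge2$.
\end{proof}

This leads to a necessary condition for regularity that does not depend on the evaporation law.

\begin{proposition}\label{prop:int}
There are constants $t_0,C>0$ such that, for every admissible $m$, a regular solution with $w(V_1)>0$ satisfies
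\begin{equation}\label{eq:int}
\int_{V_1}^{V_1+t}m\,dV\le I_\gamma+Ct\qquad(0\le t\le t_0).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:D}, the solution avoids $\mathcal D$. It therefore lies in $\mathcal K$ while $w\ge0$.

Consider a state outside $\mathcal D$ with $0<x\le\delta<s$. It is not in $\mathcal N$, since there $q>s^2/x>x$. So $R\ge R_s$, and either $q\le x$ or $U\le U_*$. This bounds $q$, and then gives $q\le U_*-1+Cx$. The state is thus within $O(x)$ of the compact segment $\mathcal K\cap\{w=0\}$. For small $\delta$, all such states satisfy
\[
L\le I_\gamma+Cx,\qquad X_0L\ge-C,\qquad \dot x\le C(1+mx).
\]

Call the integral $I(t)$. As long as $I(t)\le I_\gamma+1$ and $x\le\delta$, Gronwall's inequality gives $x\le Ct$. Since $\dot L=m+X_0L$ and $L(V_1)\ge0$, we obtain
\[
I(t)-Ct\le L(V_1+t)\le I_\gamma+Ct .
\]
For small $t_0$, these estimates strictly improve both assumed bounds on $[0,t_0]$. By continuity they hold on that whole interval.
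\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}(c)]
Suppose that the solution is regular and $w(V_0)>0$. Apply Eq.~\eqref{eq:int} with $V_1=V_0$ and $t=\min(T,t_0)$. Since $m$ decreases, Eq.~\eqref{eq:T} gives $\frac34Mt\le I_\gamma+Ct$. For large $M$ this forces $t=T\le I_\gamma/(\frac34M-C)$. Hence $\alpha>(1-C/M)\alpha_*$ after enlarging $C$.

For the converse, take the orbit of $X_1$ on which $L$ attains $I_\gamma$, and let $P(I)$ be its point with $L=I$. The segment $0\le I\le I_\gamma$ is compact. It can meet $U=U_*$ only at its end, and does so transversally. Thus $U(P(I))\le U_*-c(I_\gamma-I)$.

Choose an open set of data \eqref{eq:data} within $1/M$ of $P(0)$, with $w(0)$ bounded away from zero. Choose $V_0\le M^{-2}$ so small that $w(V_0)>0$. If $\alpha\ge\alpha_*$, then $T=O(1/M)$. By Gronwall's inequality, the state at the end of evaporation is then within $O(1/M)$ of $P(M^4/4\alpha)$, uniformly in $\alpha$. For $\alpha\ge(1+C/M)\alpha_*$ with $C$ large, this state has $U<U_*$ and lies outside $\mathcal N$. By Proposition~\ref{prop:D} the solution is regular.
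\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}(d)]
For dust, $U_*=27/16$. On $w=0$ we have $X_1q=2-q$, and $q$ runs from $-1$ to $11/16$. This takes the time $\Lambda\equiv\ln(16/7)$, so $I_0\ge\Lambda$.

For $0<a<1$, put $b=1-a$. Eq.~\eqref{eq:L} becomes
\[
L=a^2(\lambda-1)+a^3\ln\frac{\lambda-a}{b},\qquad
U=a^3(\lambda+\lambda^2+\lambda^3)\,\frac{\lambda-1}{\lambda-a}.
\]
At $\lambda_1=1+9b/(7a)$ we have $a\lambda_1=1+2b/7$ and $(\lambda_1-1)/(\lambda_1-a)=9/(16-7b)$. Using $(a\lambda_1)^j\ge1+2jb/7$ for $j=1,2,3$, we find
\[
U\ge\frac{9}{16-7b}\Big(3-\frac{9b+b^2-2b^3}{7}\Big)
=\frac{27}{16}+\frac{9b\,(3-16b+32b^2)}{112\,(16-7b)}>\frac{27}{16},
\]
because the quadratic has negative discriminant. Hence $\lambda(a)<\lambda_1$, and on this orbit
\[
L<\frac97ab+a^3\Big[\Lambda+\ln\Big(1+\frac{9b}{16a}\Big)\Big]\le a^3\Lambda+2ab<\Lambda .
\]
The last step uses $1-a^3\ge3ab$ and $3\Lambda>2$.
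\end{proof}

The scaling has a simple interpretation. Deep inside the black hole, an outgoing light ray obeys $dr/dV\simeq-M/r$, so it falls from $r=\ell$ to $r=0$ in an advanced time of order $\ell^2/M$. The evaporation time $M^3/\alpha$ must be compared with this time, whereas \cite{BY} compared it with the infall time $M$.

\section{\label{sec:ten}Shells with large tension}

We now take $-1<\gamma<-3/4$ and put $\nu=-n=-1-4\gamma\in(2,3)$. In this range the line $q=-1$ is no longer a barrier, and the outcome is reversed.

\begin{theorem}\label{thm:reg}
Let $-1<\gamma<-3/4$, and consider the open subset of the data \eqref{eq:data} given by
\begin{equation}\label{eq:safe}
R(0)<\ell,\qquad \big(R(0)/\ell\big)^{\nu}<1-w(0)<\big(R(0)/\ell\big)^2 .
\end{equation}
\begin{enumerate}
\item[(a)] For every admissible $m$, the solution is regular. The radius stays away from zero and tends to infinity, and $\sigma^2$ and the Kretschmann scalar on both sides of the shell are bounded. The future-trapped spheres fill a bounded region, and all radial null geodesics are future complete.
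\item[(b)] There is a constant $C$ with the following property. Let $\alpha>0$ be arbitrary and let
\[
M>m_1\equiv C\max\big\{\ell,\ (\alpha^3\ell^4)^{1/10}\big\}.
\]
Then there are a Hawking history and an open subset of the data \eqref{eq:safe} for which the shell stays inside the apparent horizon, with $R$ comparable to $(2m\ell^2)^{1/3}$, while the mass falls from $M$ to $m_1$.
\end{enumerate}
\end{theorem}

Part (a) alone would allow the shell to leave the trapped region at once. Part (b) gives regular black holes that last at least a time $(M^3-m_1^3)/(3\alpha)$. In the semiclassical regime, $\ell\ll M$ and $\alpha\ll M^2$, we have $m_1\ll M$, so this is almost the full Hawking lifetime.

\subsection{Analysis: absence of a singularity}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(a)]
In this proof the constants may depend on the data and on $m$.

\textit{An invariant region.} Let $\phi=(Z-1)/w$. Since $R^2=1+qw$, this function is smooth across $w=0$, where it equals $nq/2-1$. Also $\partial_q\phi=\frac n2R^{n-2}(1-w)\ne0$. The data \eqref{eq:safe} have $\phi>0$.

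On $\phi=0$ with $w\ne0$, we have $w=1-R^\nu$ and $w\dot\phi=\frac12R^{n-1}G$, where
\[
G=3R^2-R^\nu-\frac{R^2-1}{\int_1^Rt^{-\nu-1}dt}.
\]
At $\nu=2$ this expression vanishes identically. It increases with $\nu$ for $R<1$ and decreases with $\nu$ for $R>1$. For $\nu>2$, therefore, $G$ has the sign of $w$. Thus $X_0\phi\ge0$ and $X_1\phi=0$ on the barrier, including $w=0$ by continuity. So $\phi>0$ is preserved, and it implies
\begin{equation}\label{eq:inv}
R<1\ \text{ while } w>0,\qquad\qquad R^\nu>1+x>1\ \text{ while } w<0 .
\end{equation}

\textit{Global existence.} Here $-1<k<-1/2$. While $w>0$, every term on the right of Eq.~\eqref{eq:w} is negative, and $\dot w\le-\frac12(1-w(0))$. By Eq.~\eqref{eq:R}, $\dot R<0$ requires $R^2>1-w^2\ge1-w(0)^2$. Hence $R$ stays away from zero and $Z$ is bounded. Eq.~\eqref{eq:Q} then bounds $Q$ and $q$, so the shell reaches $w=0$ in finite time.

Afterwards $R>1$, $q<0$ and $Z<1$, so $Q$ remains bounded. Since $A\ge-1$, Eq.~\eqref{eq:Q} gives
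\[
|q|\le1+\frac{CR^{\nu-1}}{1+x},\qquad\text{and so}\qquad R^2-1=x|q|\le x+CR^{\nu-1}.
\]
Because $\nu<3$, we get $x\ge R^2/2$ for large $R$. Hence $q$ is bounded, and $\dot R\le(1+|q|)/2$ is bounded above. Together with Eq.~\eqref{eq:inv}, this proves existence for all $V$. Both $\sigma^2=Q/(16\pi^2R^{n+3})$ and $48m^2/r^6$, for $r\ge R$, are bounded.

Once $m$ vanishes for good, $\dot R=(x+|q|)/[2(1+x)]$. The product $x|q|=R^2-1$ increases, so $\dot R$ is bounded away from zero and $R\to\infty$.

\textit{Causal structure.} The interior has no future-trapped spheres. For $w\ge0$ it has $r\le1$, and for $w<0$ its ingoing rays expand. The future-trapped spheres therefore fill the bounded set $R(V)<r<2m(V)$.

Ingoing rays have $V$ constant and $\zeta$ as an affine parameter. They either continue to $\zeta=-\infty$ or pass through the regular center and become outgoing. Outgoing rays obey $d\zeta/dV=\Phi/2$. Since $\partial_\zeta\Phi$ is locally bounded, they can be continued as long as $V$ and $\zeta$ are finite. A ray with $\zeta\to-\infty$ at finite $V$ is a future-inextendible geodesic of dS space, and so is complete.

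Any other ray exists for all $V$. After evaporation $Q$ is constant, so the sign of $F$ is fixed and the ray crosses the shell at most once more. It therefore ends up in the flat exterior, or in the interior with $r\ge R\to\infty$. In both cases $r$ is an affine parameter and tends to infinity.
\end{proof}

\subsection{Analysis: slow evaporation}

To prove (b), we show that evaporation damps the oscillations of the shell, measured relative to $R_c\equiv(2m)^{1/3}$. The technique is standard first-order averaging \cite{Arnold}, which we carry out explicitly.

\begin{proof}[Proof of Theorem~\ref{thm:reg}(b)]
\textit{Rescaling.} During evaporation, and for $x>0$, set
\[
\rho=\frac R{R_c},\qquad d\tau=R_c\,dV,\qquad \eta=\frac1{R_c^2},\qquad
\epsilon=-\frac{\dot R_c}{R_c^2}=\frac{8\alpha}{3R_c^{10}} .
\]
For $m\ge m_1$, both $\eta$ and $\epsilon$ are as small as we wish, provided that $C$ is large. Define
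\[
h_\eta=-\frac{Q}{R_c^{n+3}}=\rho^{n+1}(1+x)\Big(\frac1\rho-\eta+\frac{\rho^2-\eta}{x}\Big),\qquad
\omega=\frac{2\rho^{n+1}(1+x)}{x}.
\]
Eqs.~\eqref{eq:R} and \eqref{eq:w} and the evaporation law become
\begin{equation}\label{eq:scaled}
\frac{d\rho}{d\tau}=-\frac{\partial_xh_\eta}{\omega}+\epsilon\rho,\qquad
\frac{dx}{d\tau}=\frac{\partial_\rho h_\eta}{\omega},\qquad
\frac{d\eta}{d\tau}=2\epsilon\eta,\qquad \frac{d\epsilon}{d\tau}=10\epsilon^2 .
\end{equation}

\textit{Confinement.} At $\eta=0$,
\[
h_0=\rho^n+x\rho^n+\rho^{n+3}/x+\rho^{n+3}.
\]
Since $n<0<n+3$, this is a strictly convex function of $(\ln\rho,\ln x)$ with compact sublevel sets. It satisfies $h_0(1,1)=4$. We work in a fixed compact neighborhood of $\{h_0\le7\}$. For small $\eta$, the set $\{5\le h_\eta\le6\}$ is then an annulus filled by periodic orbits of the system with $\epsilon=0$.

Let $g=\rho\,\partial_\rho h_\eta$. Each orbit runs counterclockwise in the $(\rho,x)$ plane, so Green's theorem gives
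\begin{equation}\label{eq:damp}
\oint g\,d\tau=\oint\rho\,\omega\,dx=(n+2)\iint\omega\,d\rho\,dx<0 .
\end{equation}
The time average $\bar g$ over these orbits is thus at most $-c$, uniformly for small $\eta$. Since $\bar g-g$ has zero average, it is the derivative along the orbits of a function $u$ that is smooth in $(\rho,x,\eta)$. For the full system \eqref{eq:scaled}, we then have in the annulus
\[
\frac{d}{d\tau}(h_\eta+\epsilon u)=\epsilon\big[\bar g+O(\eta+\epsilon)\big]<0 .
\]
When $\epsilon|u|<1/2$, no solution can cross the annulus outward. A solution that starts near $\rho=x=1$ therefore stays in a fixed compact set until $m=m_1$. In particular $cR_c\le R\le CR_c<2m$.

\textit{Formation.} It remains to reach the state $R=(2M)^{1/3}$, $x=1$ from the data \eqref{eq:safe}. Consider first the constant mass $m=1/2$, for which
\[
H\equiv-Q=Z-U=R^{n+1}(1-w)\Big(\frac1R-1-\frac{R^2-1}{w}\Big)
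\]
is conserved. At the target state, $H=2R^{n+1}(R^2+R^{-1}-2)$, which exceeds one for large $M$. Fix this value of $H$.

By monotonicity in $w$, the equation has exactly one solution $w\in(0,1)$ for each $R<1$, and exactly one solution $w<0$ for each $R>1$. These two branches join at $(w,q)=(0,-H)$. Along them $Aw\ge0$ and $q<0$, so $\dot R>0$. They thus form a single trajectory, which runs from any small radius to the target in finite time.

For small $R$ on this trajectory, $1-w\le HR^\nu/(1-R)<R^2$. Then $U>0$ and $Z=H+U>1$, so Eq.~\eqref{eq:safe} holds. Start from such a point and let $V_0$ be the arrival time. On $[0,V_0]$, approximate the constant $1/2$ in $L^1$ by a smooth non-decreasing $m$ with $m(0)=0$ and $m(V_0)=M$. The equations are affine in $m$, so by Gronwall's inequality the state at $V_0$ depends continuously on $m\in L^1$ and on the data. For this collapse law, an open set of data therefore arrives near $\rho=x=1$.
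\end{proof}

During this slow evaporation the shell is space-like, and an expanding dS universe lies behind it. The geometry is of the type proposed in \cite{FMM}. Here the position of the layer follows from the equation of state, and the layer develops from a time-like bubble without horizons. Most of the mass falls in after the shell has crossed the dS horizon, so these solutions lie outside the coordinates of \cite{BY}. Theorem~\ref{thm:sing}(a) allows the same kind of collapse, and shows that for $\gamma>-3/4$ a shell this deep inside a slowly evaporating black hole is singular.

\section{\label{sec:con}Conclusion}

In the thin-shell model, the tension of the shell decides whether a false vacuum bubble can remove the singularity of a slowly evaporating black hole. For dust, the obstruction found in \cite{BY} is much stronger than was estimated there: a regular solution needs $\alpha\gtrsim0.30\,M^4/\ell^2$. This rate is far outside the semiclassical regime. An obstruction persists for all $\gamma>-3/4$. For $-1<\gamma<-3/4$ it disappears, and regular black holes exist for arbitrarily slow evaporation.

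These are statements about an effective model. The shell has negative energy and becomes space-like, and we have not derived it from a field theory. It is not required to satisfy the null convergence condition or the generalized second law, which are assumed in \cite{Minguzzi} and \cite{EN} respectively. The regular solutions of Sec.~\ref{sec:ten} end with a shell that expands forever. In the singular solutions, the shell may reach $R=0$ either inside the black hole or after evaporation, in which case its surface density diverges.

Three questions remain open.
\begin{enumerate}
\item \textit{Intermediate tension}: We have not treated $\gamma=-3/4$. For $-3/4<\gamma\le-1/2$, we have not shown that the exponent $10/3$ is optimal.
\item \textit{Positive energy}: Shells with $w>1$ are not covered. A time-like bubble of this kind, smaller than $\ell$, needs a non-zero exterior mass from the start.
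\item \textit{Beyond radial motion}: The regular solutions are robust under spherical changes of the initial data, and their radial null geodesics are future complete. We have not studied other geodesics or non-spherical perturbations.
\end{enumerate}

\end{document}
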